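\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}

\renewcommand{\thesubsection}{\thesection(\roman{subsection})}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Eu}{\operatorname{Eu}}

\begin{document}

\title[Nodal curves on singular surfaces]
{The G\"ottsche--Yau--Zaslow formula for singular surfaces
and eta quotients of simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the G\"ottsche--Yau--Zaslow formula, which counts nodal curves in a sufficiently ample linear system on a smooth surface, to all normal projective surfaces. Each singular point multiplies the generating function by a power series depending only on its analytic germ. This answers a question of Ardila and Block. For every simple singularity we show that the series is an explicit eta quotient. Previously this was known only in type $A$ and on certain toric surfaces, by work of Liu and Osserman.
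\end{abstract}

\maketitle

\section*{Introduction}

We prove a G\"ottsche--Yau--Zaslow formula for the numbers of nodal curves on an arbitrary normal projective surface, and compute the contribution of every simple singularity. For smooth surfaces the formula was conjectured by G\"ottsche \cite{Go} and proved by Tzeng \cite{Tz}; see also \cite{KST}. Ardila and Block \cite{ArB} studied the toric surfaces given by $h$-transverse polygons, most of which are singular. They found that G\"ottsche's polynomials do not give the right numbers there, and asked for a generalization to singular surfaces. Liu and Osserman \cite{LO} determined the correction terms for these toric surfaces, in closed form when the singularities are of type $A$. G\"ottsche and Kikwai \cite{GK} proposed further formulas for singular surfaces, mostly as conjectures and in the refined setting. These works are tropical, and it is remarked in \cite{BJ} that no algebro-geometric approach was known. In particular they do not reach singularities of types $D$ and $E$.

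Let $X$ be a normal projective surface over $\CC$, with singular set $\Sigma$ and smooth locus $X^\circ$. Let $L$ be a reflexive sheaf of rank one, for example a line bundle. It is \emph{$k$-very ample} if $H^0(X,L)$ surjects onto every quotient of $L$ of length at most $k+1$. We write $N_\delta(X,L)$ for the number of curves in a general $\delta$-dimensional linear subsystem of $|L|$ whose singularities in $X^\circ$ are exactly $\delta$ nodes. If $L$ is a $(3\delta+2)$-very ample line bundle, these curves are disjoint from $\Sigma$.

Put
\[
 \eta(q)=q^{1/24}\prod_{k\ge1}(1-q^k),\qquad
 t=\sum_{k\ge 1}k\sigma_1(k)q^k=q+6q^2+\cdots,
\]
so that $\ZZ[[t]]=\ZZ[[q]]$. Tzeng's theorem says that there are universal series $B_1(q)$, $B_2(q)$ with the following property. If $Y$ is smooth and $L$ is sufficiently ample with respect to $\delta$, then $N_\delta(Y,L)$ is the coefficient of $t^\delta$ in
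\[
 G(Y,L)=\frac{(t/q)^{\chi(L)}\,B_1(q)^{K_Y^2}\,B_2(q)^{L\cdot K_Y}}
 {\bigl(q^{-1}\eta(q)^{24}\,dt/dq\bigr)^{\chi(\cO_Y)/2}} .
\]
For singular $X$, let $\pi\colon Y\to X$ be the minimal resolution and $L_Y=(\pi^*L)^{\vee\vee}$.

\begin{Theorem}\label{thm:1}
There are series $F_{X,L,p}\in 1+q\ZZ[[q]]$, depending only on the analytic germ of $(X,L)$ at $p\in\Sigma$, with the following property. If $L$ is $(3\delta+2)$-very ample, then $N_\delta(X,L)$ is the coefficient of $t^\delta$ in
\[
 G(Y,L_Y)\prod_{p\in\Sigma}F_{X,L,p}.
\]
\end{Theorem}

When $L$ is invertible at $p$, the factor depends only on the singularity. We denote it by $F_\Gamma$ for the simple singularity $\CC^2/\Gamma$, $\Gamma\subset \mathrm{SL}(2)$. In types $D$ and $E$, let $d$ be the order of the polyhedral group $H=\Gamma/\{\pm1\}$, and let $n_1,n_2,n_3$ be the orders of its nontrivial stabilizers on $\PP^1$:
\[
\begin{array}{c|cccc}
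 & D_r & E_6 & E_7 & E_8\\ \hline
 (n_1,n_2,n_3) & (2,2,r-2) & (2,3,3) & (2,3,4) & (2,3,5)\\
 d & 2(r-2) & 12 & 24 & 60
\end{array}
\]

\begin{Theorem}\label{thm:2}
We have
\[
 F_\Gamma=\frac{\eta(q)^n}{\eta(q^n)}\quad\text{in type $A_{n-1}$},\qquad
 F_\Gamma=\frac{\eta(q^d)^2}{\eta(q^{2d})}\prod_{i=1}^3\frac{\eta(q)^{n_i}}{\eta(q^{n_i})}
 \quad\text{in types $D$, $E$}.
\]
\end{Theorem}

The first formula is the one found in \cite{LO} on toric surfaces. We do not treat refined invariants, and we have no closed formula for the remaining factors of Theorem~\ref{thm:1}.

The proofs run as follows. We write $N_\delta$ as G\"ottsche's Chern number on a compactified configuration space, and choose Hermitian metrics which split when the points separate into distant groups. The logarithm of the generating function is then an integral over configurations of nearby points, so resolving a singular point changes it by a local term. This use of inclusion--exclusion follows J.~Li \cite{Li} and Rennemo \cite{Re}, who work on smooth varieties.

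By Theorem~\ref{thm:1} it suffices to compute $F_\Gamma$ on one surface $X_0$. We deform $X_0$ to a surface $X_s$ with milder singularities, and count nodal curves on $X_s$ in all classes $L-\alpha$, where $\alpha$ runs over a lattice of vanishing classes. Some of these curves converge to curves through the singular point of $X_0$, and there is no need to know how many. Indeed, a branch through the singular point of $xy=z^n$ deforms in $\binom ni$ ways, whose classes are the weights of $\bigwedge^i\CC^n$. If we weight the classes by suitable $n$th roots of unity, then
\begin{itemize}
\item a limit curve contributes $0$ if it meets the singular point, and $1$ if it does not.
\end{itemize}
What remains is a theta function evaluated at a torsion point.

For $A_1$ this comparison is an inverted form of the formula of Abramovich--Bertram \cite{AB} and Vakil \cite{Va}. The technique of trivializing the contributions of fibres by a substitution of roots of unity comes from the computation of Euler numbers of Hilbert schemes of points on $\CC^2/\Gamma$ by Gyenge--N\'emethi--Szendr\H{o}i \cite{GNS} and Nakajima \cite{Na}. There the characters of $\bigwedge^i\CC^n$ are evaluated at $(n+1)$st roots of unity, where they equal $1$. To reach types $D$ and $E$ we regard $\CC^2/\Gamma$ as the quotient of the $A_1$ singularity by $H$. Bryan and Gyenge \cite{BG} used this description for $\Gamma$-fixed Hilbert schemes, and obtained eta quotients governed by the same polyhedral data.

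Theorem~\ref{thm:1} is proved in \S\ref{sec:local}. In \S\ref{sec:simple} we construct the deformations, state the comparison formula, and derive Theorem~\ref{thm:2} from it. The comparison formula is proved in \S\ref{sec:compare}. Finally \S\ref{sec:first} gives the first coefficient of the local factor for an arbitrary normal singularity.

\section{Locality of the numbers of nodal curves}\label{sec:local}

\subsection{G\"ottsche's integral}\label{subsec:integral}

Let $M_n\subset (X^\circ)^n$ be the space of $n$-tuples of distinct points, and put $[n]=\{1,\dots,n\}$. For $\emptyset\ne A\subset[n]$ and $x\in M_n$, the sheaf $L$ has the quotient
\[
 J_A(x)=\bigoplus_{i\in A}L/\fm_{x_i}^2L
\]
of length $3|A|$. Take the closure of $M_n$ in $X^n\times\prod_A\operatorname{Quot}^{3|A|}(L)$. Let $\overline M_n$ be a projective resolution of it which is an isomorphism over $M_n$.

Each $J_A$ extends to a vector bundle on $\overline M_n$. Its fibre at a point over $x\in X^n$ is a quotient of $L$ supported on $\{x_i\}_{i\in A}$, and the projections $J_A\to J_{A'}$ for $A'\subset A$ extend, because these are closed conditions. Suppose that $A=\bigsqcup A_k$ and that the sets $\{x_i\}_{i\in A_k}$ are pairwise disjoint. Then
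\begin{equation}\label{eq:split}
 J_A\xrightarrow{\ \cong\ }\bigoplus_k J_{A_k}
\end{equation}
at the points over $x$, since the map is surjective and the ranks agree. Following \cite[\S5]{Go}, we define for every $L$
\[
 I_n(X,L)=\frac1{n!}\int_{\overline M_n}c_{2n}(J_{[n]}),\qquad
 Z(X,L)=1+\sum_{n\ge1}I_n(X,L)\,t^n .
\]

Suppose that $L$ is $(3\delta+2)$-very ample. The following loci have codimension greater than $\delta$ in $|L|$.
\begin{itemize}
\item Curves with at least $\delta+1$ singular points in $X^\circ$. There are $3\delta+3$ independent conditions and $2\delta+2$ parameters. This locus contains all non-reduced curves.
\item Curves with $\delta$ singular points in $X^\circ$, one of which is not a node. At that point the equation lies in $(v^2)+\fm^3$ for a local coordinate $v$. There are $3\delta+2$ conditions and $2\delta+1$ parameters.
\item Curves with $\delta$ singular points in $X^\circ$ which pass through a point of $\Sigma$ where $L$ is invertible. There are $3\delta+1$ conditions and $2\delta$ parameters.
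\end{itemize}
Moreover $H^0(X,L)$ generates $J_{[\delta]}$. By Kleiman's transversality theorem \cite{Kl}, $\delta+1$ general sections become dependent in $J_{[\delta]}$ at finitely many reduced points. These points lie in $M_\delta$, the corank there is one, and their number is $\int c_{2\delta}(J_{[\delta]})$. Each is a curve counted by $N_\delta$ together with an ordering of its nodes. Hence
\begin{equation}\label{eq:enum}
 N_\delta(X,L)=I_\delta(X,L).
\end{equation}

Embed $X$ in a projective space $\PP$ and let $L$ be arbitrary. Grothendieck--Riemann--Roch for $\overline M_n\times\PP\to\overline M_n$ shows that $I_n(X,L(k))$ is a polynomial in $k$. It equals $N_n(X,L(k))$ for $k\gg0$. Therefore $I_n(X,L)$ is an integer, and Tzeng's theorem gives
\begin{equation}\label{eq:smooth}
 Z(Y,L)=G(Y,L)\qquad\text{for $Y$ smooth and every line bundle $L$.}
\end{equation}

\subsection{Metrics}

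Fix $n$. A \emph{chart} is a triple $(U,\varphi,V)$ of the following kind. The set $U\subset X$ is open in the classical topology, and $\varphi\ge0$ is a smooth function with compact support in $U$. (On a singular space, smooth means locally the restriction of a smooth function under a holomorphic embedding.) The space $V$ is a finite-dimensional Hermitian space of holomorphic sections of $L|_U$ which surjects onto every quotient of $L|_U$ of length at most $3n$.

Every point has arbitrarily small charts with $\varphi>0$ at that point: for $V$ we may take $H^0(X,L(k))$, $k\gg0$, divided by a section of $\cO(k)$ not vanishing on $U$. An \emph{atlas} is a finite set of charts with $\sum\varphi>0$ on $X$.

On the open subset of $\overline M_n$ where $x_i\in U$ for all $i\in A'$, the bundle $J_{A'}$ is a quotient of $V$. It thus has a quotient metric $h_{A',V}$. Given an atlas, we define a Hermitian form on $J_A$ by
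\begin{equation}\label{eq:metric}
 h_A=\sum_{(U,\varphi,V)}\ \sum_{\emptyset\ne A'\subset A}
 \Bigl(\prod_{i\in A'}\varphi(x_i)\Bigr)\,h_{A',V},
\end{equation}
where $h_{A',V}$ is pulled back by $J_A\to J_{A'}$. It is smooth on $\overline M_n$. It is also positive definite. To see this, apply \eqref{eq:split} to the partition of $A$ according to coincidence of the $x_i$, and note that each block occurs in \eqref{eq:metric} with a positive coefficient.

Let $c_A$ be the total Chern form of $(J_A,h_A)$, and put $c_\emptyset=1$. On $M_n$ the form $c_A$ depends only on $(x_i)_{i\in A}$. Near a given $x$, it depends only on the charts which contain some $x_i$.

\subsection{The logarithm}

Let $\kappa$ be the component of top degree of
\[
 \sum_P(-1)^{|P|-1}(|P|-1)!\prod_{A\in P}c_A,
\]
where $P$ runs over the set partitions of $[n]$. This sum is the coefficient of $u_1\cdots u_n$ in $\log\sum_A c_A\prod_{i\in A}u_i$, where $u_i^2=0$.

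The form $\kappa$ is smooth on $\overline M_n$, hence integrable on $M_n$. By Fubini's theorem the integral of $\prod_{A\in P}c_A$ is $\prod_{A\in P}|A|!\,I_{|A|}(X,L)$. The exponential formula therefore gives
\begin{equation}\label{eq:log}
 \int_{M_n}\kappa=n!\,[t^n]\log Z(X,L).
\end{equation}

For $x\in M_n$, join $i$ and $j$ by an edge if some chart contains both $x_i$ and $x_j$. We claim that
\begin{equation}\label{eq:conn}
 \kappa(x)=0\quad\text{unless this graph is connected.}
\end{equation}
Suppose that $[n]=S\sqcup S'$, with both parts nonempty and no edge between them. Near $x$, only subsets $A'$ contained in $S$ or in $S'$ contribute to \eqref{eq:metric}. So $h_A$ is the orthogonal sum of $h_{A\cap S}$ and $h_{A\cap S'}$, and $c_A=c_{A\cap S}\,c_{A\cap S'}$. The logarithm above is then a function of $(u_i)_{i\in S}$ plus a function of $(u_i)_{i\in S'}$. Its coefficient of $u_1\cdots u_n$ is zero.

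\subsection{Resolving one point}

Let $\pi\colon X^+\to X$ be the minimal resolution of a single point $p\in\Sigma$, and let $L^+=(\pi^*L)^{\vee\vee}$. We put
\[
 F_{X,L,p}=Z(X,L)/Z(X^+,L^+)\in 1+t\ZZ[[t]],
\]
and show that it depends only on the germ. Let $(X',L',p')$ be a second triple. Suppose that a neighbourhood $W$ of $p$, with $W\setminus\{p\}$ smooth, is identified with a neighbourhood of $p'$, and that $L|_W$ is identified with $L'|_W$. The two resolutions and their sheaves are then identified over $W$.

Fix $n$ and a distance function on $X$. Choose $\varepsilon>0$ such that the closed ball of radius $(n+1)\varepsilon$ about $p$ lies in $W$. Let $K$ be the closed ball of radius $n\varepsilon$. We choose four atlases.
\begin{itemize}
\item On $X$, all charts have diameter less than $\varepsilon$, and exactly one chart $(U_0,\varphi_0,V_0)$ contains $p$.
\item On $X'$, we use the charts of $X$ which meet $K$; they lie in $W$. We complete them to an atlas by charts disjoint from $K$.
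\item On $X^+$ and $X'^+$, we keep all charts except $U_0$. We replace $U_0$ by finitely many charts inside $\pi^{-1}(U_0)$ whose functions have positive sum on $\pi^{-1}(\operatorname{supp}\varphi_0)$, the same ones for both surfaces.
\end{itemize}

The forms $\kappa$ and $\kappa^+$ of $X$ and $X^+$ can be compared on $M_n$, which has full measure in the configuration space of $X^+$. They agree at $x$ if no $x_i$ lies in $U_0$. Suppose that some $x_i$ lies in $U_0$ and that one of the forms is nonzero at $x$. By \eqref{eq:conn}, every $x_j$ is reached from $x_i$ through at most $n-1$ charts. Inductively, each of these charts meets $K$ and so has diameter less than $\varepsilon$ in $W$. Thus all $x_j$ lie in $K$. By \eqref{eq:log},
\[
 n!\,[t^n]\log F_{X,L,p}=\int_{M_n\cap K^n}(\kappa-\kappa^+).
\]
The same argument applies to $X'$. The right hand side involves only charts meeting $K$, so it is the same for $X$ and $X'$. Hence $F_{X,L,p}=F_{X',L',p'}$.

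Resolving the points of $\Sigma$ one after another and using \eqref{eq:smooth}, we get
\begin{equation}\label{eq:product}
 Z(X,L)=G(Y,L_Y)\prod_{p\in\Sigma}F_{X,L,p}.
\end{equation}
Together with \eqref{eq:enum}, this proves Theorem~\ref{thm:1}.

\section{Factors of simple singularities}\label{sec:simple}

Let $n\ge2$ and $\zeta=\exp(2\pi i/n)$. We consider the threefold
\[
 \cQ=\Bigl\{(x,y,z,s)\Bigm| xy=\prod_{j=1}^n(z-\zeta^js)\Bigr\}
\]
as a family of surfaces $Q_s$. The surface $Q_s$ contains the lines $\ell_j=\{x=0,\ z=\zeta^js\}$. At $s=0$ they all become the line $\ell=\{x=z=0\}$.

In type $A_{n-1}$ we put $H=1$ and $d=1$. In types $D$ and $E$ we put $n=2$, and let $H\subset\mathrm{SO}(3)$ act on $(x,y,z)$ preserving $z^2-xy$. In all cases $Q_0/H=\CC^2/\Gamma$. We shall compactify $\cQ/H$ to a flat projective family $\fX\to\CC$ with fibres $X_s$. We write $p\in X_0$ for the image of the origin, and $D_j\subset X_s$ for the closure of the image of $\ell_j$.

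\subsection{Type $A$}

Take the $\PP^2$-bundle over $\PP^1$ with base coordinates $(z:w)$ and fibre coordinates $(x:y:v)$, where $x$ has degree $n$ in $(z,w)$ and $y,v$ have degree $0$. Let $\fX$ be the family of conic bundles
\[
 xy=(z^n-s^nw^n)v^2 .
\]
The open set $v=w=1$ is $\cQ$, and $\fX\to\CC$ is smooth outside $p$. For $s\ne0$ the $D_j$ are components of the $n$ singular fibres of $X_s\to\PP^1$, so $D_j\cdot D_k=-\delta_{jk}$.

The Picard group of $X_s$ is generated by a fibre, the section $\{x=v=0\}$, and the $D_j$. The fibre and the section are restrictions of line bundles on $\fX$. So is $\sum D_j$, since the divisor of $x$ is $\sum D_j$ plus twice the section.

\subsection{Types $D$ and $E$}

We first compactify $Q_s$ to the quadric $xy=z^2-s^2w^2$ in $\PP^3$. All these quadrics contain the same conic at infinity, on which $H$ acts as on $\PP^1$. After conjugating $H$, we may assume that the two points of the conic with $z=0$ have trivial stabilizers.

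At a point of the conic, the stabilizer acts on the tangent plane of the quadric by scalars. Blow up the points of the conic with nontrivial stabilizers, in every fibre. The stabilizers then act by reflections along the exceptional curves. Let $\fX$ be the quotient of this family by $H$. It is smooth over $\CC$ at infinity, and $p$ is the only singular point of $X_0$.

For $s\ne0$ the functions
\begin{equation}\label{eq:ruling}
 r_j=\frac{x}{z-\zeta^js}\qquad(j=1,2)
\end{equation}
identify the quadric with $\PP^1\times\PP^1$, and the conic with the diagonal. As $\mathrm{SO}(3)$ is connected, $H$ preserves each ruling. It acts on $r_1$ and $r_2$ by the same M\"obius transformations as on the conic. The points off the diagonal with nontrivial stabilizers are the pairs of opposite fixed points of a rotation. They form three orbits. So $X_s$ has three singular points, of types $A_{n_i-1}$ ($i=1,2,3$), which tend to $p$ as $s\to0$.

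The lines $\ell_1,\ell_2$ are $\{r_2=0\}$ and $\{r_1=0\}$. They avoid the points with nontrivial stabilizers, and each has $d$ disjoint translates. Hence $D_1,D_2$ lie in the smooth locus, and
\[
 D_1^2=D_2^2=0,\qquad D_1\cdot D_2=d .
\]
The rational N\'eron--Severi group of $X_s$ is spanned by $D_1-D_2$ and the curves at infinity. The latter are restrictions of line bundles on $\fX$.

\subsection{The comparison formula}\label{subsec:formula}

In both cases the fibres are rational surfaces with simple singularities. Hence $H^1(\cO_{X_s})=H^2(\cO_{X_s})=0$, and numerically equivalent Cartier divisors are linearly equivalent. Rescaling coordinates trivializes the family, with its divisors $D_j$, over $s\ne0$.

For $s\neq0$ we define the lattice
\[
 \Lambda=\Bigl\{\alpha=\sum_{j=1}^n a_jD_j\Bigm| a_j\in\ZZ,\ \sum a_j=0\Bigr\}
\]
and the weight $\wt(\alpha)=\zeta^{\sum_j ja_j}$. The intersection numbers above give
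\begin{equation}\label{eq:pairing}
 \alpha\cdot D_j=-d\,a_j,\qquad \alpha^2=-d\sum a_j^2 .
\end{equation}
A line bundle on $\fX$ has the same degree on all $D_j$, because they have the same specialization. So $\Lambda$ is orthogonal to such line bundles. It is also orthogonal to $K_{X_s}$, because $K_\fX$ is $\QQ$-Cartier. From the generators listed above we conclude that
\begin{equation}\label{eq:perp}
 \Lambda\otimes\QQ=\bigl(\operatorname{Pic}(\fX)|_{X_s}\bigr)^\perp
 \quad\text{in }\mathrm{NS}(X_s)\otimes\QQ .
\end{equation}

Fix $\delta$. Let $L$ be a high power of a relatively ample line bundle on $\fX$, with restrictions $L_s$. We require that $L_0$ and the finitely many $L_s-\alpha$ with $-\alpha^2/2\le\delta$ be $(3\delta+2)$-very ample and have no higher cohomology. We shall prove in \S\ref{sec:compare} that for $s\neq 0$
\begin{equation}\label{eq:compare}
 N_\delta(X_0,L_0)=\sum_{\alpha\in\Lambda,\ -\alpha^2/2\le\delta}
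 \wt(\alpha)\,N_{\delta+\alpha^2/2}(X_s,L_s-\alpha).
\end{equation}

\subsection{The eta quotients}

Let us derive Theorem~\ref{thm:2} from \eqref{eq:compare}. The minimal resolutions $Y_s$ are crepant. So the numbers $\chi(L)$, $L\cdot K$, $K^2$ and $\chi(\cO)$ can be computed on $X_s$, and they do not depend on $s$. Replacing $L_s$ by $L_s-\alpha$ adds $\alpha^2/2$ to the first and does not change the others. Thus
\[
 t^{-\alpha^2/2}\,G(Y_s,L_s-\alpha)=q^{-\alpha^2/2}\,G(Y_0,L_0).
\]
We apply \eqref{eq:compare} to all $\delta'\le\delta$ with the same $L$, insert \eqref{eq:enum} and \eqref{eq:product}, and divide by $G(Y_0,L_0)$. Modulo $q^{\delta+1}$ we obtain
\begin{equation}\label{eq:theta}
 F_\Gamma=\Bigl(\sum_{\alpha\in\Lambda}\wt(\alpha)\,q^{-\alpha^2/2}\Bigr)
 \prod_{p'\in\operatorname{Sing}X_s}F_{X_s,L_s,p'} .
\end{equation}
Neither side depends on $L$, and $\delta$ is arbitrary. So \eqref{eq:theta} is an equality.

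Put $T=q^d$. By \eqref{eq:pairing}, the sum in \eqref{eq:theta} is the constant term in $u$ of
\[
 \prod_{j=1}^n\sum_{a\in\ZZ}(u\zeta^j)^aT^{a^2/2}
 =\prod_{k\ge1}(1-T^k)^n\bigl(1+u'T^{n(k-1/2)}\bigr)\bigl(1+u'^{-1}T^{n(k-1/2)}\bigr),
\]
where $u'=-(-u)^n$. Here we have used Jacobi's triple product identity and $\prod_j(1+\zeta^jv)=1-(-v)^n$. By the triple product identity again, the constant term is
\[
 \prod_{k\ge1}\frac{(1-T^k)^n}{1-T^{nk}}=\frac{\eta(q^d)^n}{\eta(q^{nd})}.
\]
In type $A$ we have $d=1$ and $X_s$ is smooth, which gives the first formula of Theorem~\ref{thm:2}. In types $D$ and $E$ we have $n=2$, and the first formula applies to the three singular points of $X_s$. This gives the second formula.

\section{Proof of the comparison formula}\label{sec:compare}

\subsection{Curves through general points}

In this subsection $X$ is any projective surface with simple singularities. Let $E\subset Y$ be the reduced exceptional divisor, and fix a finite set $\Xi\subset E$ containing the singular points of $E$. A branch of a curve at a point of $\Sigma$ is called \emph{transversal} if its strict transform is smooth and meets $E$ transversally, at a point outside $\Xi$.

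Let $C$ be a reduced Cartier divisor on $X$, with normalization $\nu\colon C^\nu\to C$ and conductor $\fc\subset\cO_C$. Put $\delta(C)=\chi(\cO_{C^\nu})-\chi(\cO_C)$. Since $C$ is Gorenstein, $\fc$ has colength $\delta(C)$ in $\cO_C$, and $\nu_*K_{C^\nu}=\fc\,\omega_C$. The following lemma adapts the usual conductor estimates for Severi varieties \cite{DH,CH,KST}.

\begin{Lemma}\label{lem:general}
Let $L$ be a $(3\delta+2)$-very ample line bundle, let $m=\dim|L|-\delta$, and let $x_1,\dots,x_m$ be general points of $X$. Every $C\in|L|$ through these points is reduced and satisfies $\delta(C)\le\delta$. Finitely many have $\delta(C)=\delta$; we call them \emph{extremal}. For an extremal curve $C$ the following hold.
\begin{enumerate}
\item The singular points of $C$ in $X^\circ$ are nodes, and the $x_i$ are smooth points of $C$.
\item Every branch of $C$ at a point of $\Sigma$ is transversal.
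\item The sections of $L$ whose restrictions to $C$ lie in $\fc\otimes L$, taken modulo the equation of $C$, form a space of dimension $m$. No nonzero element of it vanishes at all the $x_i$.
\end{enumerate}
The number of extremal curves disjoint from $\Sigma$ is $N_\delta(X,L)$.
\end{Lemma}

\begin{proof}
The non-reduced curves have codimension greater than $\delta$ by \S\ref{subsec:integral}. By generic smoothness and noetherian induction, we can partition the reduced curves into finitely many smooth irreducible strata $S$ with the following properties. Over $S$ the normalizations form a smooth family mapping to $Y$. The singular points of the curves, and their preimages in the normalizations, are \'etale over $S$. For each singular point and each branch, the properties of lying in $\Sigma$, being a node, meeting $\Xi$ and being transversal are constant.

Let $f_\tau$ be the equations of a holomorphic arc in $S$ starting at $C$, with derivative $\dot f$ at $\tau=0$. Near a branch, write the normalized family as $\Phi(u,\tau)\in Y$, where $u=0$ is the centre of the branch for all $\tau$. Let $\omega$ be a local generator of $K_X$; it pulls back to a generator of $K_Y$. Differentiating $f_\tau(\Phi)=0$ gives, on $C^\nu$,
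\begin{equation}\label{eq:residue}
 \dot f\cdot\operatorname{Res}_C(\omega/f_0)=\pm\,\omega(\Phi_\tau,\Phi_u)\,du .
\end{equation}
The residue generates $\omega_C$ and the right hand side is holomorphic. Hence $\dot f|_C$ lies in $\fc\otimes L$.

Suppose that a branch at $\Sigma$ is not transversal. If its centre lies in $\Xi$, then $\Phi_\tau(0,0)=0$. Otherwise $\Phi_\tau(0,0)$ and $\Phi_u(0,0)$ are both tangent to $E$. In either case \eqref{eq:residue} vanishes at $u=0$.

Suppose instead that a singular point in $X^\circ$ is not a node. The vectors $\Phi_u(0,0)$ of its branches are then linearly dependent, while $\Phi_\tau(0,0)$ is the same for all of them. So the values of \eqref{eq:residue} at the centres satisfy a nontrivial linear relation, which does not depend on the arc.

In both situations $\dot f|_C$ lies in $\fc'\otimes L$ for a fixed ideal $\fc'\subset\fc$ of colength $\delta(C)+1$. An ideal of colength $k$ imposes at least $\min(k,\delta+1)$ conditions on $H^0(X,L)$. Therefore a stratum of codimension at most $\delta$ has $\delta(C)\le\delta$. If equality holds, the codimension is exactly $\delta$, neither situation occurs, and $T_CS$ is the space described in (3).

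No curve contains all points of $X$. So the conditions of passing through general points cut any subvariety of $|L|$ in the expected dimension. For $S$ of dimension $m$, consider the tuples $(C,x_1,\dots,x_m)$ with $C\in S$ and $x_i\in C$. Those with some $x_i$ singular on $C$ do not dominate $X^m$, and the others form a smooth variety of dimension $2m$. By generic smoothness its general fibre over $X^m$ is finite and reduced. This completes (1) and (3). It also shows that the extremal curves disjoint from $\Sigma$ compute the degree of the closure of the locus of $\delta$-nodal curves, which is $N_\delta(X,L)$.
\end{proof}

\subsection{Transversal branches}

We return to the family $\fX$. On $X_0$ we let $\Xi$ consist of the singular points of $E$, and of the points where $E$ meets the strict transforms of the images of $\{x=z=0\}$ and $\{y=z=0\}$.

The minimal resolution of $xy=z^n$ has exceptional curves $E_1,\dots,E_{n-1}$. The functions $x,y,z$ vanish along $E_i$ to orders $i,n-i,1$. Their other zeros lie on the two lines. A small loop around $E_i$ represents the nonzero element $i$ of the local fundamental group $\ZZ/n$. Consequently
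\begin{equation}\label{eq:nolift}
 \text{a transversal branch at a point of type $A$ does not lift to $\CC^2$.}
\end{equation}

We claim that every lift to $Q_0$ of a transversal branch at $p$ satisfies
\begin{equation}\label{eq:orders}
 (\operatorname{ord}x,\operatorname{ord}y,\operatorname{ord}z)=(i,n-i,1)
 \quad\text{for some }0<i<n .
\end{equation}
In type $A$ this has just been shown. In types $D$ and $E$, let $\widetilde Q_0\to Q_0$ be the minimal resolution. The quotient $\widetilde Q_0/H$ has three singular points, of type $A$, and its minimal resolution is that of $Q_0/H$. By \eqref{eq:nolift}, the lifted branch meets the exceptional curve of $\widetilde Q_0$ at a point with trivial stabilizer. Near that point $\widetilde Q_0$ is locally isomorphic to $Y_0$. So the lift meets the exceptional curve transversally and away from the two lines, which gives \eqref{eq:orders}.

By Riemann--Roch, the number $m=\dim|L_0|-\delta$ is equal to $\dim|L_s-\alpha|-(\delta+\alpha^2/2)$ for every $\alpha$ in \eqref{eq:compare}. We choose holomorphic sections $x_1(s),\dots,x_m(s)$ of $\fX$ near $s=0$ which are general in the sense of Lemma~\ref{lem:general} for $(X_0,L_0,\delta)$, and for all the triples $(X_s,L_s-\alpha,\delta+\alpha^2/2)$ when $s\ne0$ is small. This is possible because the family is trivial over $s\ne0$, so that the second condition holds on a dense Zariski open set of the fibre power of $\fX$.

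A \emph{counted curve} on $X_s$, $s\ne0$, is an extremal curve for one of these triples which avoids the singular points of $X_s$. The right hand side of \eqref{eq:compare} is the sum of the weights of the counted curves. Put $\chi_0=-L_0\cdot(L_0+K_{X_0})/2$. A curve in $|L_s-\alpha|$ has $\chi(\cO)=\chi_0-\alpha^2/2$. Hence
\begin{equation}\label{eq:chi}
 \chi(\cO_{C^\nu})=\chi_0+\delta
\end{equation}
for all counted curves, and for all extremal curves on $X_0$.

\subsection{Deforming a curve}\label{subsec:deform}

Call an extremal curve $C\subset X_0$ \emph{liftable} if all its branches at $p$ lift to $Q_0$. This is automatic in type $A$, and vacuous if $p\notin C$. Fix a lift of each branch $\beta$, and let $i_\beta$ be its integer in \eqref{eq:orders}. A \emph{labelling} of $C$ is a collection $J=(J_\beta)$ of subsets $J_\beta\subset\{1,\dots,n\}$ with $|J_\beta|=i_\beta$.

For each $\beta$ define a map $\psi_\beta\colon\CC^*\times\CC\times\CC\to\cQ$, with coordinates $(\xi,z,s)$ on the source, by
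\begin{equation}\label{eq:chart}
 x=\xi\prod_{j\in J_\beta}(z-\zeta^js),\qquad
 y=\xi^{-1}\prod_{j\notin J_\beta}(z-\zeta^js).
\end{equation}
By \eqref{eq:orders}, the lifted branch is the image of a graph $\xi=\xi_\beta(z)$, $s=0$. At the points of this graph with $z\ne0$, the composite of $\psi_\beta$ with $\cQ\to\fX$ is a local isomorphism.

Away from these branches, $C^\nu$ is immersed in the smooth part of $\fX$. This part of $C^\nu$ therefore has a tubular neighbourhood with a locally biholomorphic map to $\fX$, unique as a germ. We glue it to neighbourhoods of the graphs along annuli, and shrink. The result is a complex threefold $\cN\supset C^\nu$ with a map $\Psi\colon\cN\to\fX$ extending $\nu$, on which $s$ is a submersion.

The generator $dx\wedge dz/x$ of $K_{Q_0}$ pulls back to $d\xi\wedge dz/\xi$. So $K_{\cN_0}=\Psi^*K_{X_0}$. By adjunction, the normal bundle $\mathsf N$ of $C^\nu$ in $\cN_0$ satisfies
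\[
 \nu_*\mathsf N\cong\nu_*K_{C^\nu}\otimes K_{X_0}^{-1}\cong\fc\otimes L_0 .
\]
Since $H^1(\cO_{X_0})=0$, the space $H^0(\mathsf N)$ is the one in Lemma~\ref{lem:general}(3). Thus evaluation at the $m$ points $x_i(0)$ is an isomorphism on $H^0(\mathsf N)$. Moreover
\[
 \chi(\mathsf N)=\chi(L_0)-\chi(\cO_{X_0})-\delta=m,
\]
so $H^1(\mathsf N)=0$.

We now use Kodaira's stability theorem \cite{Ko}. Under the hypothesis $H^1(\mathsf N)=0$, it says that the compact curves near $C^\nu$ in the fibres $\cN_s$ form a complete family over a complex manifold. This manifold is submersive over the $s$-disc, with vertical tangent space $H^0(\mathsf N)$ at $C^\nu$. Lift the sections $x_i(s)$ to $\cN$. By the implicit function theorem, there is a unique holomorphic family of curves $C^\nu_s\subset\cN_s$ through these lifts with $C^\nu_0=C^\nu$.

Let $C_J(s)=\Psi(C^\nu_s)\subset X_s$. The map $C^\nu_s\to C_J(s)$ is birational, as it is so for $s=0$. Near $p$, the curve $C_J(s)$ is the image of the discs \eqref{eq:chart} with $\xi=\xi_\beta(z,s)$.

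For small $s\ne0$, different pairs $(C,J)$ give different curves. Indeed $C$ is the limit of $C_J(s)$, and $J_\beta$ is recovered from the zeros of $x$ on the disc close to the chosen lift of $\beta$.

\subsection{The class of the deformation}

The curve $C_J(s)$ is a Cartier divisor. Near a singular point of $X_s$ it is the birational image of a curve in the smooth surface $Q_s$, and so it is defined by the norm of an equation of that curve. A line bundle on $\fX$ has the same degree on $C_J(s)$ as on $C$. By \eqref{eq:perp}, $C_J(s)$ is numerically equivalent to $L_s-\alpha_J$ for some $\alpha_J=\sum a_jD_j\in\Lambda\otimes\QQ$.

To find $\alpha_J$, we compute $C_J(s)\cdot D_j$ by pulling $C_J(s)$ back to the cover with group $H$ and intersecting with $\ell_j$. By our choice of $\Xi$, the pullback of $C$ does not contain $\ell$. Outside a small ball about the origin, the intersection number is therefore that of the pullback of $C$ with $\ell$. It does not depend on $j$.

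Inside the ball, the pullback consists of the $d$ translates of each of the discs \eqref{eq:chart}. The disc of $\beta$ meets $\ell_j$ once and transversally if $j\in J_\beta$, and is disjoint from $\ell_j$ otherwise.

The translates behave in the same way. To check this we may assume $n=2$. A translate specializes to another lift of $\beta$, so it satisfies \eqref{eq:orders} at $s=0$. It is then of the form \eqref{eq:chart} for some label, by unique factorization of $xy=z^2-s^2$ in $\CC\{z,s\}$. The label is $\{j\}$ exactly when the function $r_j$ of \eqref{eq:ruling} defines a holomorphic map to $\PP^1$ at $(z,s)=(0,0)$. This condition is invariant under $H$, which acts on $r_j$ by M\"obius transformations.

Put $k_j=\#\{\beta\mid j\in J_\beta\}$. We have shown that $C_J(s)\cdot(D_j-D_{j'})=d\,(k_j-k_{j'})$. By \eqref{eq:pairing},
\begin{equation}\label{eq:class}
 a_j=k_j-\frac1n\sum_\beta i_\beta .
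\end{equation}
Thus $\alpha_J$ lies in $\Lambda$ if and only if $n$ divides $\sum i_\beta$. This condition does not depend on $J$.

Suppose that it holds. Then $C_J(s)\in|L_s-\alpha_J|$, and \eqref{eq:chi} gives $\delta(C_J(s))=\delta+\alpha_J^2/2$. This number is nonnegative, so $\alpha_J$ occurs in \eqref{eq:compare}, and $C_J(s)$ is extremal. A branch of $C_J(s)$ at a singular point of $X_s$ would be transversal by Lemma~\ref{lem:general}(2). It would also lift to $Q_s$ by construction, contrary to \eqref{eq:nolift}. Hence $C_J(s)$ is a counted curve.

\subsection{Limits of counted curves}

We show conversely that, for small $s\ne0$, every counted curve is of the form $C_J(s)$.

Fix $\alpha=\sum a_jD_j$. As $s$ varies, the $D_j$ sweep out Weil divisors on $\fX$, which all have the same restriction to $X_0\setminus\{p\}$. Since $\sum a_j=0$, the reflexive sheaf $L(-\alpha)$ on $\fX$ restricts to $L_0$ there. Its direct image is a vector bundle on $\CC$ with fibres $H^0(X_s,L_s-\alpha)$ for $s\ne0$. The fibre at $0$ embeds into $H^0(X_0,L_0)$, because a section vanishing on $X_0\setminus\{p\}$ is divisible by $s$.

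In the projectivization of this bundle, take the closure of the locus of $(\delta+\alpha^2/2)$-nodal curves over $s\ne0$, and impose the conditions of passing through the $x_i(s)$. We get a closed analytic set whose fibre over a small $s\neq0$ is the finite set of counted curves of class $L_s-\alpha$. So these curves lie in finitely many holomorphic families $C_\tau$, with $s=\tau^e$. Each family extends over $\tau=0$ by a curve $C\in|L_0|$ through the $x_i(0)$. By Lemma~\ref{lem:general}, $C$ is reduced and $\delta(C)\le\delta$.

Normalize the total space of one such family. The fibre over a small $\tau\ne0$ is the normalization of $C_\tau$. The central fibre is a generically reduced Cartier divisor in a normal surface, hence reduced, and it is birational to $C$. By flatness and \eqref{eq:chi} it has $\chi(\cO)=\chi_0+\delta$. Its normalization $C^\nu$ has $\chi(\cO)=\chi_0+\delta(C)$, so $\delta(C)\ge\delta$. Therefore $C$ is extremal, the central fibre is $C^\nu$, and the normalized family is smooth.

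At a branch $\beta$ of $C$ at $p$ we obtain a map to $\fX$ from a bidisc with coordinates $(u,\tau)$. The curves $C_\tau$ avoid the singular points of $X_s$ for $\tau\neq0$. So the bidisc minus its centre maps to the locus over which $\cQ\to\cQ/H$ is \'etale. As it is simply connected, the map lifts to $\cQ$, and the lift extends over the centre. Thus $C$ is liftable, and we may take the lift which extends the chosen lift of $\beta$.

By \eqref{eq:orders}, $(z,\tau)$ are coordinates on the bidisc. Unique factorization of $xy=\prod_j(z-\zeta^j\tau^e)$ in $\CC\{z,\tau\}$ gives
\[
 x=\xi\prod_{j\in J_\beta}(z-\zeta^j\tau^e)
\]
for a unit $\xi$ and a subset $J_\beta$ with $i_\beta$ elements. This defines a labelling $J$, and shows that the bidisc maps to $\cQ$ through $\psi_\beta$.

The normalized family therefore lifts to the threefold $\cN$ of $(C,J)$, as a deformation of $C^\nu$ through the lifted sections. By the completeness and uniqueness in \S\ref{subsec:deform}, $C_\tau=C_J(\tau^e)$.

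\subsection{Summation}

We have established, for small $s\ne0$, a bijection between the counted curves on $X_s$ and the pairs $(C,J)$, where $C$ is a liftable extremal curve on $X_0$ with $n\mid\sum i_\beta$ and $J$ is a labelling. By \eqref{eq:class}, the total weight of the pairs with given $C$ is
\[
 \sum_J\wt(\alpha_J)
 =\zeta^{-\frac{n(n+1)}2\cdot\frac1n\sum i_\beta}\prod_\beta e_{i_\beta}(\zeta,\zeta^2,\dots,\zeta^n),
\]
where $e_i$ is the $i$th elementary symmetric polynomial. Since $\prod_j(v-\zeta^j)=v^n-1$ and $0<i_\beta<n$, every factor in the product vanishes. So the total weight is $0$ if $p\in C$, and $1$ if $p\notin C$.

By the last assertion of Lemma~\ref{lem:general}, the sum over $C$ is $N_\delta(X_0,L_0)$. This proves \eqref{eq:compare}, and completes the proof of Theorem~\ref{thm:2}.

\section{The first coefficient}\label{sec:first}

For an arbitrary normal singularity, the linear term of the local factor can be read off from \S\ref{subsec:integral}. Let $L$ be a line bundle. On the Nash blow-up of $X$, the bundle $J_{[1]}$ is an extension of $L$ by $\widehat\Omega\otimes L$, where $\widehat\Omega$ is the dual of the Nash bundle. Hence
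\[
 I_1(X,L)=3L^2+2L\cdot K_Y+\int c_2(\widehat\Omega).
\]
By MacPherson's theorem \cite{Ma}, the last term is $\chi(X^\circ)+\sum_p\Eu_p$, where $\Eu_p$ is the local Euler obstruction. Let $E_p$ be the exceptional fibre over $p$ in the minimal resolution. Applying the formula to $X$ and $X^+$, we find
\begin{equation}\label{eq:first}
 F_{X,L,p}=1+\bigl(\Eu_p-\chi(E_p)\bigr)q+O(q^2).
\end{equation}

\begin{Example}
For a hypersurface singularity, $\Eu_p=1-\mu'$, where $\mu'$ is the Milnor number of a general plane section. We have $\mu'=1$ in type $A_r$ and $\mu'=2$ in types $D_r$ and $E_r$, while $\chi(E_p)=r+1$. So \eqref{eq:first} gives the coefficients $-(r+1)$ and $-(r+2)$ respectively. This agrees with Theorem~\ref{thm:2}, because $n_1+n_2+n_3=r+2$.
\end{Example}

\begin{Example}
In type $E_8$, Theorem~\ref{thm:2} gives
\[
 F_\Gamma=\frac{\eta(q)^{10}\,\eta(q^{60})^2}{\eta(q^2)\,\eta(q^3)\,\eta(q^5)\,\eta(q^{120})}
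 =1-10q+36q^2+\cdots=1-10t+96t^2+\cdots .
\]
Suppose that the only singular point of $X$ is of this type, and that $L$ is an $8$-very ample line bundle. Write $G(Y,L_Y)=\sum T_\delta t^\delta$. Then
\[
 N_1(X,L)=T_1-10,\qquad N_2(X,L)=T_2-10T_1+96 .
\]
\end{Example}

\end{document}
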